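\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Single-sample quantized dynamics and universal critical crossover\\ in gapless topological qubit chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a clean Su-Schrieffer-Heeger (SSH) qubit chain, the time-averaged chiral displacement of one excitation is half the winding number. We prove this relation for chiral chains with any number of channels and arbitrarily strong ergodic disorder, provided no zero-energy Lyapunov exponent vanishes. Neither a gap nor localization is assumed. A version of the observable defined across one cut is quantized in almost every single sample, and with a smooth time window its error decays faster than any power of the observation time $T$. For generic independent disorder we also solve the topological transition. There each sample still returns an integer, the disorder average is a half-integer, and the two plateaus are joined by an explicit universal curve whose width shrinks only as $1/\ln T$.
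\end{abstract}

\maketitle

\section{Introduction}

Superconducting qubit arrays with tunable couplers can be prepared and read out site by site, so their topological invariants can be sought in real-space dynamics. Mei, Chen, Tian, Zhu and Jia \cite{Mei} showed that the center of qubit excitation difference (CED) $\bar P_d(t)$ of one excitation in a clean SSH chain \cite{SSH} gives the winding number,
\begin{equation}
\nu=\lim_{T\to\infty}\frac{2}{T}\int_0^T\bar P_d(t)\,dt ,
\label{clean}
\end{equation}
and tested weak coupling disorder numerically. The effect has been observed \cite{Cai}. The same quantity had been introduced as the mean chiral displacement \cite{Cardano}, and it has been extended to several bands \cite{Maffei}, to quenches \cite{DErrico} and to infinite temperature \cite{Moca}. These derivations rely on translation invariance.

Strong disorder fills the gap, but the winding number survives as a static invariant \cite{Mondragon,Prodan,Graf}. Meier \emph{et al.} \cite{Meier} argued, with numerical support, that the disorder average of Eq.~(\ref{clean}) remains valid in a single-channel wire and is a half-integer at the transition. They also noted that the measured step sharpens very slowly with time. Their prescription is now standard \cite{Review}, but we know of no proof or error estimate for it. The finite-sample index estimates of Ref.~\cite{Jezequel} need a bulk gap. The quantized displacement of Refs.~\cite{Rudner,Rakovszky} tolerates disorder but needs engineered loss on one sublattice. At the transition, a half-integer static index \cite{Altland} and logarithmically slow transport \cite{Bagrets,Markovic} are known. The question left open is what the unitary CED experiment returns at a finite time, in one gapless sample, and near a transition.

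In this paper we answer it for chains with any number of channels. We derive an exact finite-time formula for the CED counted across a single cut. It shows that this observable tends to $\nu$ in almost every sample, with error $O(1/T)$ for the plain time average and smaller than any power of $1/T$ for a smooth average (Result 2). The disorder-averaged form of Eq.~(\ref{clean}) follows. We also find the exact exponent with which rare samples slow down the disorder average in a single channel.

We then determine the limiting distribution of the readout throughout the critical region (Result 3). This proves the half-integer value and gives the shape and width of the step. Some ingredients are borrowed. Counting across a cut is familiar from static indices \cite{Kitaev,Graf,Jezequel}, and continued fractions for random chains go back to Dyson \cite{Dyson}. The Brownian extrema we use, and the scaling function they lead to, are known from the magnetization of the random-field Ising chain \cite{Fisher,Collin}. Our contribution is to prove that they govern this real-time quantum observable, for any channel number and any reasonable time window.

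Section II defines the chain and its winding number. Section III treats the dynamics inside a phase, Sec.~IV treats the transition, and Sec.~V concludes.

\section{Topological states in a disordered multichannel qubit chain}

Consider layers $k\in\mathbb Z$ of $M$ resonant qubits each. In the single-excitation subspace,
\begin{equation}
H=\sum_k \hat m_k^\dagger J_k\hat m_{k+1}+\text{H.c.},
\end{equation}
where $\hat m_k$ is the column of magnon operators of layer $k$ and $J_k$ is an invertible $M\times M$ matrix. The couplings are bounded, and we choose the energy unit so that $\|J_k\|\le1$. Odd layers form sublattice $a$, with $\Gamma=1$, and even layers form sublattice $b$, with $\Gamma=-1$. Thus $\Gamma H\Gamma=-H$. Unit cell $x$ consists of layers $2x-1$ and $2x$, and $M=1$ is the SSH chain. We write $O_{kl}$ for the $M\times M$ blocks of an operator $O$.

We take the pairs $(J_{2x-1},J_{2x})$ to form a stationary ergodic sequence with $\E\ln\|J_k^{-1}\|<\infty$, where $\E$ is the disorder average. This covers clean, quasiperiodic, independent and correlated couplings.

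Choose an invertible matrix $G_1$ and define a \emph{frame} $G_k$ by
\begin{equation}
G_k^\dagger J_kG_{k+1}=1\qquad\text{for all }k.
\label{frame}
\end{equation}
Then $J_{k-1}^\dagger G_{k-1}=J_kG_{k+1}=(G_k^\dagger)^{-1}$. Up to alternating signs, the columns $\psi_k^n$ of $G_k$ are therefore zero-energy solutions on either sublattice. In particular,
\begin{equation}
G_{2x+1}=K_xG_{2x-1},\qquad K_x=J_{2x}^{-1}J_{2x-1}^\dagger .
\end{equation}
Let $\gamma_1\ge\dots\ge\gamma_M$ be the Lyapunov exponents of the $K_x$. If none vanishes, the winding number is
\begin{equation}
\nu=\#\{n:\gamma_n<0\}.
\label{nu}
\end{equation}
Graf and Shapiro \cite{Graf} proved that this count is the index of zero modes of the half-infinite chain. They also proved that this index equals the real-space bulk winding number when the Fermi projections are exponentially localized and zero is not a bulk eigenvalue. In a clean chain, the argument principle identifies (\ref{nu}) with the winding of $\det(J_1^\dagger+zJ_2)$ along $|z|=1$. For $M=1$ one has $\gamma_1=\E\ln|J_1/J_2|$.

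By the two-sided Oseledets theorem \cite{Oseledets}, for almost every sample $G_1$ can be chosen so that $x^{-1}\ln|\psi^n_{2x+1}|\to\gamma_n$ and $x^{-1}\ln|\det G_{2x+1}|\to\sum_n\gamma_n$ as $x\to\pm\infty$. Let $\rho_n(x)$ be the distance of $\psi^n_{2x+1}$ from the span of the other columns. Equation (\ref{frame}) and Hadamard's inequality give
\begin{equation}
|J_{2x}^\dagger\psi^n_{2x}|=\frac1{\rho_n(x)},\qquad
\frac{|\det G_{2x+1}|}{\prod_{n'\ne n}|\psi^{n'}_{2x+1}|}\le\rho_n(x)\le|\psi^n_{2x+1}| .
\label{rho}
\end{equation}
Also $\ln\|J_{2x}^{-1}\|=o(|x|)$ by the Borel-Cantelli lemma. In this Oseledets frame we thus have, almost surely,
\begin{equation}
|\psi^n_{2x+1}|=e^{\gamma_nx+o(|x|)},\qquad |\psi^n_{2x}|=e^{-\gamma_nx+o(|x|)} .
\label{growth}
\end{equation}

\section{Finite-time quantum dynamics and single-sample winding number detection}

Excite qubit $i$ and let the chain evolve under $U(t)=e^{-iHt}$. Qubit $j$ is then found excited with probability $P_{ji}(t)=|\langle j|U(t)|i\rangle|^2$. The CED, measured from the starting cell and summed over its $a$ qubits, is
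\begin{equation}
\bar P_d(t)=\sum_{i\in\text{layer }1}\ \sum_j\Gamma_j(x_j-x_i)P_{ji}(t).
\end{equation}
Now place a cut between layers $0$ and $1$. Let $\Lambda=1$ on layers $k\ge1$ and $\Lambda=0$ elsewhere, and define the \emph{cut CED}
\begin{equation}
Q(t)=2\sum_{i\in a}\sum_j\Gamma_j(\Lambda_j-\Lambda_i)P_{ji}(t).
\label{Q}
\end{equation}
Both sums converge absolutely, because $P_{ji}(t)$ decays faster than exponentially with distance, uniformly in the disorder. A displacement by $d$ cells crosses the cut for exactly $|d|$ starting cells. Stationarity therefore gives
\begin{equation}
\E\,Q(t)=2\,\E\,\bar P_d(t).
\label{QP}
\end{equation}

Only starting sites within the light cone of the cut matter in Eq.~(\ref{Q}). For a finite chain with $M=1$, one initial state suffices. If all qubits left of the cut are excited, the Jordan-Wigner transformation gives the populations $\sum_iP_{ji}(1-\Lambda_i)$. Hence, by the symmetric form of $Q$ below, $Q(t)$ is the change in the population difference between the sublattices.

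Chiral symmetry gives $\Gamma U\Gamma=U^\dagger$, so $P_{ji}=P_{ij}$. In $\sum_{i,j}\Gamma_j(\Lambda_j-\Lambda_i)P_{ji}$, the terms within one sublattice then cancel and the two mixed sums are equal. This unrestricted sum is thus $Q$, that is, $Q=\Tr(U^\dagger\Gamma[\Lambda,U])$. Let $V$ be the part of $H$ that joins layers $0$ and $1$. Using $[\Lambda,H]\Gamma=-V$ and $[\Lambda,U(t)]=-i\int_0^tU(t-t')[\Lambda,H]U(t')dt'$, we obtain
\begin{equation}
Q(t)=i\int_0^t\Tr\big(Ve^{-2iHt'}\big)dt'=\Tr\Big[V\,\frac{1-\cos2Ht}{2H}\Big].
\end{equation}
The last step uses the fact that even functions of $H$ do not connect the sublattices.

We average over time with a \emph{window} $w$, by which we mean a probability density on $[0,\infty)$ with bounded variation and finite mean. With $\eta=1/(2T)$ and $\hat w(y)=\int w(u)\cos(yu)\,du$,
\begin{equation}
\bar Q_w(T)\equiv\int_0^\infty w(u)Q(Tu)\,du=\Tr\Big[V\,\frac{1-\hat w(H/\eta)}{2H}\Big].
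\label{Qw}
\end{equation}
Since $\hat w=1+O(y)$ at small $y$ and $\hat w=O(1/y)$ at large $y$, the constant
\begin{equation}
c_w=\sup_{y\ne0}\frac{|(1+y^2)\hat w(y)-1|}{|y|}
\end{equation}
is finite. The plain average over $[0,T]$ has $\hat w=\sin y/y$ and $c_w\le3/2$. The exponential window $e^{-u}$ has $\hat w=1/(1+y^2)$ and $c_w=0$, and we denote its average by $\bar Q_e$.

To evaluate Eq.~(\ref{Qw}), put $Z=(\eta+iH)^{-1}$. Its diagonal blocks are those of $\eta/(\eta^2+H^2)$. Let $R_k$ and $L_k$ be the $kk$ blocks of $Z$ for the chain restricted to layers $\ge k$ and $\le k$, respectively. They obey $0<R_k,L_k\le1/\eta$, and the Schur complement formula gives
\begin{equation}
R_k^{-1}=\eta+J_kR_{k+1}J_k^\dagger,\qquad L_k^{-1}=\eta+J_{k-1}^\dagger L_{k-1}J_{k-1}.
\label{RL}
\end{equation}
For any block write $\tilde O_{kl}=G_k^{-1}O_{kl}(G_l^\dagger)^{-1}$, and set $W_k=G_k^\dagger G_k$. Equation (\ref{frame}) then removes the couplings:
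\begin{equation}
\tilde R_k^{-1}=\eta W_k+\tilde R_{k+1},\qquad
\tilde L_k^{-1}=\eta W_k+\tilde L_{k-1},\qquad
\Tr(VO)=\tr(\tilde O_{01}+\tilde O_{10}).
\label{ladder}
\end{equation}

Define the positive matrices $Y_+=\tilde R_1^{-1}$ and $Y_-=\tilde L_0$. Let $\tau_1,\dots,\tau_M\in(0,1)$ be the eigenvalues of the problem $Y_-v=\tau(Y_++Y_-)v$. Replacing $G_1$ by $G_1S$ sends $Y_\pm$ to $S^\dagger Y_\pm S$. The $\tau_n$ are thus independent of the frame, and in a suitable frame $Y_-=\tau\equiv\mathrm{diag}(\tau_n)$ and $Y_+=1-\tau$. Eliminating all layers except $0$ and $1$ gives, in that frame,
\begin{equation}
\begin{pmatrix}\tilde Z_{00}&\tilde Z_{01}\\ \tilde Z_{10}&\tilde Z_{11}\end{pmatrix}
=\begin{pmatrix}Y_-^{-1}&i\\ i&Y_+\end{pmatrix}^{-1}
=\begin{pmatrix}\tau(1-\tau)&-i\tau\\ -i\tau&1\end{pmatrix}.
\label{block}
\end{equation}
Hence $\bar Q_e=\frac i2\Tr(VZ)=\sum_n\tau_n$.

For another window, $\bar Q_w-\bar Q_e=\Tr[Vf(H)]$ with $|f(E)|\le\frac12c_w\,\eta/(\eta^2+E^2)$. By the spectral theorem and the Cauchy-Schwarz inequality, the $nn$ entries of $\tilde f_{01}$ and $\tilde f_{10}$ are at most $\frac12c_w[(\tilde Z_{00})_{nn}(\tilde Z_{11})_{nn}]^{1/2}$ in modulus. We have shown the following.

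\medskip\noindent\textbf{Result 1.} \emph{For every finite or infinite chain, every window and every $T>0$,}
\begin{equation}
\bar Q_e(T)=\sum_{n=1}^M\tau_n,\qquad
\big|\bar Q_w(T)-\bar Q_e(T)\big|\le c_w\sum_{n=1}^M\sqrt{\tau_n(1-\tau_n)} .
\label{R1}
\end{equation}
\emph{In particular, $|\bar Q_w|\le M(1+c_w/2)$.}
\medskip

For the clean SSH chain with $J_1,J_2>0$, the fixed point of Eq.~(\ref{RL}) gives
\begin{equation}
\bar Q_e=\frac12+\frac{J_2^2-J_1^2-\eta^2}{2\sqrt{[\eta^2+(J_1+J_2)^2][\eta^2+(J_1-J_2)^2]}},
\label{cleanstep}
\end{equation}
which is a step from $0$ to $1$ with width of order $1/T$.

We next bound the $\tau_n$ using an arbitrary frame. Equation (\ref{ladder}) implies $\tilde R_k\le\tilde R_{k+1}^{-1}$, and so $\tilde R_k^{-1}\le\eta W_k+\tilde R_{k+2}^{-1}$. Equation (\ref{RL}) implies $\tilde R_k^{-1}\le(\eta+\eta^{-1})W_k$. Iterating,
\begin{equation}
\begin{aligned}
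Y_+&\le\eta(W_1+W_3+\dots+W_k)+\eta^{-1}W_k&&(k\ge1\text{ odd}),\\
Y_+^{-1}&\le\eta(W_2+W_4+\dots+W_k)+\eta^{-1}W_k&&(k\ge2\text{ even}).
\end{aligned}
\end{equation}
In the same way, $Y_-$ is bounded through the odd layers left of the cut, and $Y_-^{-1}$ through the even ones. Define
\begin{equation}
A^n_\pm=\inf_k\Big[\eta\sum_l|\psi_l^n|^2+\eta^{-1}|\psi^n_k|^2\Big].
\label{AB}
\end{equation}
Here $k$ is an odd layer to the right $(+)$ or left $(-)$ of the cut, and $l$ runs over the odd layers from the cut to $k$ inclusive. Define $B^n_\pm$ likewise with even layers. Then $(Y_\pm)_{nn}\le A_\pm^n$ and $(Y_\pm^{-1})_{nn}\le B^n_\pm$.

For a set $I$ of columns, with complement $I^c$, write $A_\pm(I)=\sum_{n\in I}A^n_\pm$, and similarly for $B_\pm$. Put
\begin{equation}
\varepsilon(I)=\max\{A_+(I)B_-(I),\ A_-(I^c)B_+(I^c)\}.
\end{equation}
A unit vector $v$ supported on $I$ satisfies $v^\dagger Y_+v\le A_+(I)$ and $v^\dagger Y_-v\ge1/(v^\dagger Y_-^{-1}v)\ge1/B_-(I)$. By the min-max principle, the $|I|$ largest $\tau_n$ are at least $1-\varepsilon(I)$. The same argument on $I^c$ shows that the others are at most $\varepsilon(I)$. Result 1 now gives
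\begin{equation}
\big|\bar Q_w(T)-|I|\big|\le M\Big[\varepsilon(I)+c_w\sqrt{\varepsilon(I)}\Big]
\label{master}
\end{equation}
for every frame and every $I$. This inequality is deterministic.

Suppose now that no $\gamma_n$ vanishes. Take the Oseledets frame and $I=\{n:\gamma_n<0\}$. By Eq.~(\ref{growth}), every sequence that enters $\varepsilon(I)$ decays exponentially away from the cut. Sending $|k|\to\infty$ in Eq.~(\ref{AB}) gives $\varepsilon(I)\le C\eta^2$, with $C$ finite almost surely.

A smooth window does much better. For odd $k-l$ define
\begin{equation}
\mathcal G_{kl}=(-1)^{(|k-l|-1)/2}\sum_n\psi^n_k(\psi_l^n)^\dagger ,
\end{equation}
where $n$ runs over $I$ if the odd one of $k,l$ is the larger, and over $I^c$ otherwise. Set $\mathcal G_{kl}=0$ for even $k-l$. Equation (\ref{frame}) gives $H\mathcal G=1$ block by block, and Eq.~(\ref{ladder}) gives $\Tr(V\mathcal G)=2\nu$. Fix $0<\gamma_0<\min_n|\gamma_n|$. By Eq.~(\ref{growth}), for every $\delta>0$,
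\begin{equation}
\|\mathcal G_{kl}\|\le C_\delta\,e^{-\gamma_0|k-l|/2+\delta(|k|+|l|)} .
\end{equation}
Although $\mathcal G$ may be unbounded, it therefore maps exponentially decaying vectors to exponentially decaying vectors. For every site $i$ and integer $r\ge1$, the vector $\mathcal G^r|i\rangle$ is normalizable and $|i\rangle=H^r\mathcal G^r|i\rangle$. Inserting this in Eq.~(\ref{Qw}),
\begin{equation}
|\bar Q_w-\nu|=\tfrac12\big|\Tr[V\hat w(H/\eta)H^r\mathcal G^{r+1}]\big|\le C_r\,\eta^r\sup_y|y^r\hat w(y)| .
\end{equation}
The supremum is finite for all $r$ if $w$ is smooth with compact support in $(0,1)$. Finally, the uniform bound in Result 1 allows dominated convergence in Eq.~(\ref{QP}). We arrive at our first main conclusion.

\medskip\noindent\textbf{Result 2.} \emph{Suppose no Lyapunov exponent vanishes. For almost every sample, $\bar Q_w(T)-\nu$ is $O(T^{-1})$ for every window, $O(T^{-2})$ for the exponential window, and $O(T^{-r})$ for all $r$ for a smooth window compactly supported in $(0,1)$. The constants depend on the sample. Moreover,}
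\begin{equation}
\nu=\lim_{T\to\infty}\frac2T\int_0^T\E\,\bar P_d(t)\,dt .
\end{equation}
\medskip

Short chains suffice. If only $N$ cells are kept on each side of the cut, taking $k$ at the ends in Eq.~(\ref{AB}) gives $\varepsilon(I)\le C(\eta+e^{-2\gamma_0N}/\eta)^2$. The first two rates in Result 2 thus persist whenever $N\ge\gamma_0^{-1}\ln2T$, which at large $T$ is far shorter than the light cone.

The disorder average can converge much more slowly than any typical sample. Let $M=1$, let all couplings be independent, and let $\gamma_1<0$. Suppose that $\E|K_1|^{2\kappa}=1$ for some $0<\kappa\le1$ and that $\E|J_2|^{-2\kappa-\delta}<\infty$ for some $\delta>0$. The number $\kappa$ is the usual rare-region exponent \cite{Kesten,Derrida}. Take $G_1=1$ and write $\ell=\ln(1/\eta)$.

For an upper bound, let $S_+=\sum_{x\ge0}|\psi_{2x+1}|^2$ and $S_-=\sum_{x\le0}|\psi_{2x}|^2$, which are independent. For $0<\beta<\kappa$ we have $1-\tau\le\min(1,\eta^2S_+S_-)\le(\eta^2S_+S_-)^\beta$. Convexity gives $\E|K_1|^{2\beta}<1$, and subadditivity of the $\beta$th power then gives $\E S_\pm^\beta<\infty$. Hence $\E(1-\tau)=O(\eta^{2\beta})$.

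For a lower bound, let $\gamma'=\E(|K_1|^{2\kappa}\ln|K_1|)\in(0,\infty)$. Reweight the law of each cell $1\le x\le N=\lceil\ell/\gamma'\rceil$ by $|K_x|^{2\kappa}$. By the law of large numbers, with reweighted probability tending to one, $\ln|\psi_{2x+1}|$ and $-\ln|\psi_{2x}|$ equal $\gamma'x+o(\ell)$ for all these $x$. On this event the likelihood ratio is $|\psi_{2N+1}|^{-2\kappa}=\eta^{2\kappa+o(1)}$, so its original probability is $\eta^{2\kappa+o(1)}$. On the same event $B_+\le\eta^{1-o(1)}$, while $Y_-\le1/\eta$ always. Thus $1-\tau\ge(1+B_+/\eta)^{-1}=\eta^{o(1)}$ there. The two bounds give
\begin{equation}
1-\E\,\bar Q_e(T)=T^{-2\kappa+o(1)},
\label{griffiths}
\end{equation}
in contrast to $O(T^{-2})$ for almost every sample.

\section{Critical quantum dynamics and topological transition detection}

We now consider a transition point, at which $\gamma_p=0$ for some $p$. Let the cells be independent and identically distributed, with $\E\|J_k^{-1}\|^\delta<\infty$ for some $\delta>0$. We make two genericity assumptions on the support of $K_1$ in $GL_M(\mathbb R)$ or $GL_M(\mathbb C)$.

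(i) On each exterior power $\wedge^q$, $1\le q<M$, the semigroup it generates preserves no finite union of proper nonzero subspaces, and contains a matrix with a simple dominant eigenvalue.

(ii) It contains two matrices $K$ and $\lambda K$ with $|\lambda|\ne1$.

Both hold if the support has an interior point \cite{Goldsheid,BQ}, for example if the entries of the $J_k$ are independent and uniform on intervals. For $M=1$ they say only that $|J_1/J_2|$ is not constant.

We detune the chain by $J_{2x}\to e^gJ_{2x}$, choosing the energy unit so that $\|J_k\|\le1$ still holds for small $g$. The frame changes as
\begin{equation}
G_{2x+1}\to e^{-gx}G_{2x+1},\qquad G_{2x}\to e^{g(x-1)}G_{2x},
\label{detune}
\end{equation}
and every exponent is lowered by $g$. Let $\nu_0=M-p$. The exponents are distinct by (a) below, so $\nu=\nu_0$ for small $g<0$ and $\nu=\nu_0+1$ for small $g>0$.

We first describe the critical column $\psi^p$ at $g=0$. Under (i) and the moment condition, the theorems of Furstenberg, Guivarc'h, Raugi and Le Page give three facts for each $1\le q<M$ \cite{BL,BQ}.

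(a) One has $\gamma_q>\gamma_{q+1}$, and the action of $K_1$ on directions in $\wedge^q$ has a unique stationary measure $\pi_q$.

(b) There is a continuous function $h_q$ of the direction such that $\E[\ln|K_1\omega|+h_q(K_1\omega)]=h_q(\omega)+\gamma_1+\dots+\gamma_q$ for every unit $\omega\in\wedge^q$. This also holds trivially for $q=0,M$, with $h_q=0$.

(c) For some $\delta'>0$, the integral $\int|f(\omega)|^{-\delta'}d\pi_q(\omega)$, with $|\omega|=1$, is bounded uniformly over linear forms $f$ of unit norm.

In layer $2x+1$ of the Oseledets frame, set $\omega_q(x)=\psi^1\wedge\dots\wedge\psi^q$. Its direction is stationary and depends only on the $K_y$ with $y\le x$, so it has law $\pi_q$. The span of the remaining columns depends only on the $K_y$ with $y>x$, and is thus independent of it. By (c), the stationary quantity
\begin{equation}
d_q(x)=\frac{|\omega_M|}{|\omega_q|\,|\psi^{q+1}\wedge\dots\wedge\psi^M|}\le1
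\end{equation}
has a finite negative moment. The Borel-Cantelli lemma gives $\ln d_q(x)=O(\ln|x|)$ almost surely, and likewise $\ln\|J_{2x}^{-1}\|=O(\ln|x|)$.

The number $d_q$ is the product of the sines of the principal angles between the two spans. The projection onto the first $q$ columns along the others therefore has norm at most $1/d_q$. The difference of these projections for $q=p$ and $q=p-1$ has norm $|\psi^p_{2x+1}|/\rho_p$, which is consequently at most $1/d_p+1/d_{p-1}$. The distance $D(x)=|\omega_p|/|\omega_{p-1}|$ of $\psi^p$ from the span of the first $p-1$ columns lies between $\rho_p$ and $|\psi^p_{2x+1}|$. With Eq.~(\ref{rho}) we find
\begin{equation}
\ln|\psi^p_{2x+1}|=\ln D(x)+O(\ln|x|),\qquad \ln|\psi^p_{2x}|=-\ln D(x)+O(\ln|x|).
\label{dual}
\end{equation}

By (b) and $\gamma_p=0$, the increments of $\ln D+h_p(\omega_p)-h_{p-1}(\omega_{p-1})$ are martingale differences. They are stationary, ergodic and square integrable. Call their variance $\sigma^2$. For $M=1$ it is $\mathrm{Var}\ln|J_1/J_2|$.

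This variance is positive. An increment is a continuous function of $K_x$ and of the directions at $x-1$, which are independent of $K_x$. If $\sigma=0$, this function vanishes on the product of their supports. But it changes by $\ln|\lambda|$ under $K\to\lambda K$, which contradicts (ii).

Now let $T\to\infty$ and $g\to0$, with
\begin{equation}
\frac{g\ln T}{\sigma^2}\to s\in\mathbb R .
\label{scaling}
\end{equation}
In the detuned frame define $X_T(u)=\ell^{-1}\ln|\psi^p_{2x+1}|$ at $u=x/\ell^2$, with $\ell=\ln2T$ and $|\psi_1^p|=1$, and interpolate linearly. Sums of stationary ergodic square-integrable martingale differences obey Donsker's invariance principle \cite{Billingsley}. By Eqs.~(\ref{detune}) and (\ref{dual}), $X_T$ therefore converges in law, in the uniform topology on bounded intervals, to
\begin{equation}
X(u)=\sigma\mathcal B(u)-\sigma^2su,
\end{equation}
where $\mathcal B$ is a two-sided standard Brownian motion. On such intervals, $\ell^{-1}\ln|\psi^p_{2x}|=-X_T(x/\ell^2)+o(1)$.

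Follow $X_T$ from $u=0$ to the right $(+)$ or to the left $(-)$ until its maximum and minimum first differ by $1$. Call that maximum $\mu_\pm\in[0,1]$, so that the minimum is $\mu_\pm-1$. The stopping points are bounded in probability, so the sums in Eq.~(\ref{AB}) up to them contain $O(\ell^2)=e^{o(\ell)}$ terms. In $A^p_\pm$, choose $k$ as the admissible layer nearest to the minimum. In $B^p_\pm$, choose it nearest to the maximum. In each case the two terms of Eq.~(\ref{AB}) obey the same exponential bound, and
\begin{equation}
A^p_\pm\le e^{\ell(2\mu_\pm-1+o(1))},\qquad B^p_\pm\le e^{\ell(1-2\mu_\pm+o(1))},
\label{trop}
\end{equation}
where $o(1)\to0$ in probability.

The other columns are harmless. By Eq.~(\ref{growth}), $A^n_+,B^n_-$ for $n>p$ and $A^n_-,B^n_+$ for $n<p$ are $O(e^{-\ell})$, uniformly for small $g$, so they are absorbed in the bounds (\ref{trop}). Choose $I=\{n\ge p\}$ if $\mu_->\mu_+$, and $I=\{n>p\}$ otherwise. In both cases
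\begin{equation}
\varepsilon(I)\le e^{-2\ell(|\mu_+-\mu_-|-o(1))}.
\label{epscrit}
\end{equation}

It remains to find the law of $\mu_\pm$. Fix $0<y<1$. If the path to the right reaches $y$ before $y-1$, then $\mu_+\ge y$, and in the opposite case $\mu_+\le y$. The boundary of this exit event has probability zero for $X$. Optional stopping of the martingale $e^{2sX}$ gives
\begin{equation}
\Pr(\mu_+>y)\to\frac{e^{-2sy}-e^{-2s}}{1-e^{-2s}},
\end{equation}
and stopping $X$ itself gives $1-y$ at $s=0$. To the left the drift is reversed, and the two halves of $X$ are independent. In the limit, $\mu_+$ and $1-\mu_-$ are thus independent, with the common density $2se^{-2sy}/(1-e^{-2s})$ on $[0,1]$. Ties have probability zero, so Eq.~(\ref{epscrit}) gives $\varepsilon(I)\to0$ in probability. Moreover,
\begin{equation}
\Pr(\mu_->\mu_+)\to\frac{4s^2}{(1-e^{-2s})^2}\int_0^1ye^{-2sy}dy
=\frac12\Big(1+\coth s-\frac{s}{\sinh^2s}\Big)\equiv F(s),
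\end{equation}
with $F(0)=1/2$. Equation (\ref{master}) and the uniform bound in Result 1 now yield our second main conclusion.

\medskip\noindent\textbf{Result 3.} \emph{Under the assumptions of this section and in the limit (\ref{scaling}), for every window, $\bar Q_w(T)$ converges in distribution to a variable equal to $\nu_0+1$ with probability $F(s)$ and to $\nu_0$ otherwise. In particular,}
\begin{equation}
\frac2T\int_0^T\E\,\bar P_d(t)\,dt\ \longrightarrow\ \nu_0+\frac12\Big(1+\coth s-\frac s{\sinh^2s}\Big),
\label{R3}
\end{equation}
\emph{and at the transition point the limit is $\nu_0+\frac12$.}
\medskip

The disorder enters Eq.~(\ref{R3}) only through $\sigma^2$. For $M=1$, the proof also covers any other path through the transition along which $\E|J_k|^{-\delta}$ stays bounded and $\mathrm{Var}\ln|K_1|\to\sigma^2>0$, such as the disorder sweeps of Ref.~\cite{Meier}. One replaces $g$ by $-\E\ln|K_1|$ and uses Donsker's theorem for triangular arrays.

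The half-integer has a different meaning from that in a clean chain. In Eq.~(\ref{cleanstep}) a single critical chain returns $1/2$, whereas here half of the samples return each neighboring integer. Since $F(s)=\frac12+\frac s3+O(s^3)$, the step has width of order $\sigma^2/\ln T$. Halving this width requires squaring $T$, and no fixed window does better. This gives a quantitative law for the slow sharpening reported in Ref.~\cite{Meier}. The tail $1-F\simeq2se^{-2s}$ is also consistent with Eq.~(\ref{griffiths}), because $\kappa\simeq g/\sigma^2$ near the transition.

For $M=1$, the logarithmic broadening can be avoided by processing the data nonlinearly. Let $\tau^{(k)}$ be the value of $\bar Q_e$ for a cut on bond $k$, with the roles of $a$ and $b$ exchanged if $k$ is odd. Equations (\ref{frame}) and (\ref{block}) give $\tau^{(k)}(1-\tau^{(k)})=|J_k|^2Z_{kk}Z_{k+1,k+1}$. Here $\eta/(\eta^2+4)\le Z_{kk}\le1/\eta$, and $\E\ln Z_{11}=\E\ln Z_{33}$ by stationarity. For any ergodic disorder and \emph{every} $T$, it follows that
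\begin{equation}
\gamma_1=\frac12\,\E\ln\frac{\tau^{(1)}(1-\tau^{(1)})}{\tau^{(2)}(1-\tau^{(2)})}.
\end{equation}
The sign of this average locates the transition with no finite-time rounding. The price is that $\tau$ and $1-\tau$ must be measured with good relative precision.

\section{Conclusions}

We have proved that the CED measures the winding number of disordered chiral chains with any number of channels, whether or not a gap is present. Counted across one cut, it does so in a single sample, with superpolynomial accuracy for a smooth window. At a generic disordered transition the readout becomes a random integer, whose mean follows the universal curve (\ref{R3}). All results are analytical. They assume exact chiral symmetry and coherent evolution, and they do not account for measurement noise. The Chern-number pump of Ref.~\cite{Mei} has not been treated here.

\end{document}
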